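\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\up}[1]{{#1}{\uparrow}}
\newcommand{\dn}[1]{{#1}{\downarrow}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\rn}[1]{\textnormal{\textsf{[#1]}}}
\newcommand{\valid}{\textnormal{\textsf{valid}}}
\newcommand{\invalid}{\textnormal{\textsf{invalid}}}
\newcommand{\irule}[3]{\rn{#1}\ \dfrac{#2}{#3}}
\newcommand{\ob}[2]{\langle #1,#2\rangle}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Incremental, Inductive Coverability for\\ All Well-Structured Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kloos, Majumdar, Niksic, and Piskac adapted IC3 to the coverability problem. They proved termination for downward-finite well-structured transition systems and showed that the procedure can diverge on other systems. We remove this restriction. If refuted proof obligations are kept, and are propagated together with the lemmas that subsume them, then the same rules terminate on every well-structured transition system, however the lemmas are generalized. Obligations may be minimal predecessors, or arbitrary predecessors that are cached.

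We also determine the cost. If backward search generates $m$ states, then IC3 with minimal obligations and plain propagation needs at most $\binom{m+1}{2}+2$ frames. This is exactly optimal: for every $m$ there is an instance on which, with strongest lemmas, no order of applying the rules does better. If each obligation is generalized only once, $O(m^2)$ steps suffice, which is again optimal. Without the kept obligations, the number of frames is unbounded already for $m=2$ and Petri nets with three places.
\end{abstract}

\section{Introduction}

IC3 \cite{Bradley,EMB} proves safety by refining a sequence of \emph{frames}, which over-approximate the states reachable in a bounded number of steps. A state that leads to an error becomes a \emph{proof obligation}. Once the obligation is refuted, it is generalized to a \emph{lemma} that excludes it and usually many other states. The algorithm succeeds when two neighbouring frames agree. Generalization is what makes IC3 effective, but on an infinite state space it can keep the frames apart forever.

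Well-structured transition systems (WSTS) \cite{ACJT,FS} are a natural setting in which to study this problem, since backward search decides coverability for all of them. Kloos, Majumdar, Niksic, and Piskac \cite{KMNP} formulated IC3 for WSTS as a system of rules in the style of Hoder and Bj{\o}rner \cite{HB}. Their main theorem is that it terminates under two hypotheses. The WSTS must be \emph{downward-finite}, meaning that only finitely many states lie below any state. The obligations must be taken from the finite set $D$ of states that backward search generates. Their proof counts the possible lemmas, so the bound it gives is the number of states below $D$. They also give a WSTS on $\NN\cup\{\omega\}$ on which the algorithm diverges, and conclude that downward-finiteness is necessary.

We show that the rules do not need downward-finiteness. In the divergent run just mentioned, the same obligation $\omega$ is refuted again and again, is generalized to a different lemma each time, and is then forgotten. We keep every refuted obligation, although its lemma subsumes it, and include it in the usual propagation phase. Each new frame is then either completed by propagation alone or forces the refutation of an obligation that has never been refuted before. This gives termination on \emph{every} WSTS, with no restriction on how refuted obligations are generalized (Theorem~\ref{thm:main}). The obligations need not come from $D$: they may be arbitrary, provided that earlier ones are tried first. One could of course obtain a decision procedure by running backward search alongside IC3. Here there is no second search. Every run is a run of the generic rules of \cite{KMNP}, and only states that have occurred as obligations or lemmas are propagated.

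The argument also gives sharp bounds. With obligations from $D$, with $m=|D|$, and with propagation that does not itself generalize, at most $\binom{m+1}{2}+2$ frames are built (Theorem~\ref{thm:upper}). For every $m$ this number is forced on some instance, whatever the order of the rules (Theorem~\ref{thm:lower}). If no obligation is generalized twice, the run has $O(m^2)$ steps, which is optimal. Even without a well-quasi-order, IC3 terminates for all choices of generalizations exactly when backward search terminates (Corollary~\ref{cor:nowqo}).

One might hope that keeping and propagating obligations suffices by itself, with no condition at all on how they are chosen. We prove that this is true for downward-finite WSTS, where even ordinary propagation is enough (Theorem~\ref{thm:df}), and false in general. In fact, of the three conditions (downward-finiteness, finitely many obligations, propagation of kept obligations), any two imply termination and no single one does (Theorem~\ref{thm:two}).

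To our knowledge, the theorem of \cite{KMNP} has remained the most general termination result for IC3 on WSTS. Kori et al.\ \cite{LTPDR} prove termination of a lattice-theoretic IC3 on safe instances when the lattice is well-founded and has no infinite ascending chain below the property, which already fails for Petri nets. We use their observation that the frames of a divergent run converge to an invariant. The termination criterion of \cite{Adjoint} concerns unsafe instances. Amat, Dal Zilio, and Hujsa \cite{ADH} state that their SMT-based IC3 is complete for Petri net coverability; Theorem~\ref{thm:df} is a result of that kind for all downward-finite WSTS. Frame bounds for variants of IC3 on finite systems appear in \cite{Goldberg,FSSW}.

The ingredients of our strategy have precedents as heuristics. E\'en, Mishchenko, and Brayton \cite{EMB} reschedule refuted obligations, Suda \cite{Suda} stores the witnesses of failed propagation, and Ivrii and Gurfinkel \cite{IG} prefer propagating old lemmas to learning new ones. That exhaustive propagation retains every inductive subset of its candidates is the principle of Houdini \cite{FL}. Our contribution is the termination and complexity analysis; we report no experiments.

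\section{Preliminaries}

\noindent\emph{Well-quasi-orders.}
A quasi-order $(\Sigma,\preceq)$ is a \emph{wqo} if every infinite sequence $x_0,x_1,\ldots$ has indices $i<j$ with $x_i\preceq x_j$. Nothing below distinguishes equivalent states, so we identify them and treat $\preceq$ as a partial order. We write $\up{X}$ and $\dn{X}$ for the upward and downward closure of a set or of a single state. In a wqo, every upward-closed set $U$ is the upward closure of the finite set $\min U$ of its minimal elements, every strictly descending chain of downward-closed sets is finite, and every infinite sequence has an infinite non-decreasing subsequence \cite{FS}. The order is \emph{downward-finite} if every $\dn{x}$ is finite.

\smallskip\noindent\emph{Well-structured transition systems.}
A WSTS $(\Sigma,I,\to,\preceq)$ has a wqo of states, a finite set $I$ of initial states, and a transition relation such that $x\to y$ and $x\preceq x'$ imply $x'\to y'$ for some $y'\succeq y$. We write $\pre(X)$ and $\post(X)$ for the one-step predecessors and successors of $X$. The condition on $\to$ says exactly that $\pre$ preserves upward-closed sets.\footnote{In \cite{KMNP} the definition allows $x'\to^*y'$, but $\pre(\up{x})$ is also assumed to have a finite basis, which gives the one-step condition. A system with only the weaker condition can be handled by letting $x$ step to $y$ whenever $x\succeq x''\to y$ for some $x''$. This does not change the downward closure of the reachable states.}
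For the rules below to be effective it suffices, as in \cite{KMNP}, that $\preceq$ is decidable and $\min\pre(\up{x})$ is computable.

\smallskip\noindent\emph{Coverability.}
An \emph{instance} is a WSTS together with a downward-closed set $P$, given by $\min(\Sigma\setminus P)$. It is \emph{safe} if all reachable states lie in $P$. A \emph{covering set} is a downward-closed set $C$ with $I\subseteq C\subseteq P$ and $\post(C)\subseteq C$. Backward search \cite{ACJT} computes the upward-closed sets
\[
U_0=\Sigma\setminus P,\qquad U_{j+1}=U_j\cup\pre(U_j).
\]
Put $U_{-1}=\emptyset$ and $U_*=\bigcup_jU_j$. There is an $L$ with $U_L=U_*$, and the instance is safe iff $I\cap U_*=\emptyset$. Every covering set is disjoint from $U_*$, and its complement is closed under $\pre$. As in \cite{KMNP}, the states generated by backward search are
\[
D_0=\min U_0,\qquad
D_{j+1}=\bigcup_{a\in D_j}\bigl(\min\pre(\up{a})\bigr)\setminus U_j,\qquad
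D=\bigcup_j D_j .
\]
Each $D_j$ is a finite subset of $U_j\setminus U_{j-1}$, so $D$ is finite.

\section{IC3 with Kept Obligations}

We first give the rules and the strategies for applying them. We then prove soundness, termination, and matching bounds on the length of runs.

\subsection{Algorithm}

\begin{figure}[t]
\small
\begin{gather*}
\irule{Initialize}{}{\mathsf{Init}\mapsto \dn{I}\mid\emptyset\mid\emptyset}
\qquad
\irule{Candidate}{a\in R_N\setminus P}{\vR\mid\emptyset\mid S\mapsto \vR\mid\{\ob{a}{N}\}\mid S}
\\[1.5ex]
\irule{Decide}{\min Q=\ob{a}{i}\quad i>0\quad b\in(\pre(\up{a})\cap R_{i-1})\setminus\up{a}}
{\vR\mid Q\mid S\mapsto \vR\mid Q\cup\{\ob{b}{i-1}\}\mid S}
\\[1.5ex]
\irule{Conflict}{\min Q=\ob{a}{i}\quad i>0\quad (\pre(\up{a})\cap R_{i-1})\setminus\up{a}=\emptyset\quad b\in\Gen_{i-1}(a)}
{\vR\mid Q\mid S\mapsto \vR\ominus_i b\mid Q\setminus\{\ob{a}{i}\}\mid S\cup\{a,b\}}
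\\[1.5ex]
\irule{Induction}{1\le i<N\quad r\in S\setminus R_i\quad b\in\Gen_i(r)\cap R_{i+1}}
{\vR\mid\emptyset\mid S\mapsto \vR\ominus_{i+1}b\mid\emptyset\mid S\cup\{b\}}
\\[1.5ex]
\irule{Model}{\min Q=\ob{a}{0}}{\vR\mid Q\mid S\mapsto\invalid}
\qquad
\irule{Valid}{1\le i<N\quad R_i=R_{i+1}}{\vR\mid Q\mid S\mapsto\valid}
\\[1.5ex]
\irule{Unfold}{R_N\subseteq P}{\vR\mid\emptyset\mid S\mapsto \vR\cdot\Sigma\mid\emptyset\mid S}
\end{gather*}
\caption{The generic rules of \cite{KMNP}, with an explicit store $S$.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} lists the rules. A \emph{configuration} $\vR\mid Q\mid S$ has three parts. The first is a vector $\vR=(R_0,\ldots,R_N)$ of downward-closed \emph{frames}; we call $N$ the number of frames. The second is a queue $Q$ of pairs $\ob{a}{i}$, where $a$ is an \emph{obligation} and $i$ is its \emph{level}; $\min Q$ is the pair of least level. The third is a finite set $S$ of states, the \emph{store}. The vector $\vR\cdot\Sigma$ has the additional frame $R_{N+1}=\Sigma$, and $\vR\ominus_i b$ results from removing $\up{b}$ from $R_1,\ldots,R_i$. The admissible generalizations of $a$ are
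\[
\Gen_i(a)=\{\,b\preceq a\mid \up{b}\cap I=\emptyset\text{ and }(\pre(\up{b})\cap R_i)\setminus\up{b}=\emptyset\,\}.
\]
We say that \rn{Conflict} \emph{refutes} $a$ with the \emph{lemma} $b$. It stores both states.

In \cite{KMNP}, \rn{Induction} selects $r$ from a list of states that generates $\Sigma\setminus R_i$. We fix this list to be $S\setminus R_i$. We also require \rn{Induction} to change a frame, since a void step could be repeated forever. We do not test $R_0=R_1$, and we omit a second rule leading to \invalid, which Lemma~\ref{lem:depth} makes redundant. Erasing the store therefore turns each of our executions into an execution of the generic rules of \cite{KMNP}.

An \emph{execution} is a sequence of steps starting in $\mathsf{Init}$. A \emph{run} is an execution that is infinite or ends in \valid{} or \invalid, and that applies \rn{Valid} as soon as it is enabled. The last convention is also that of \cite{KMNP}. \emph{Round $N$} consists of the steps taken from configurations with $N$ frames. A round is \emph{busy} if it contains a \rn{Conflict} step, and \emph{quiet} otherwise.

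A \emph{push} of $r$ is an \rn{Induction} step with $b=r$. By invariant \eqref{I1} below, when the queue is empty, $r\in S$ can be pushed into frame $i+1$, for $1\le i<N$, iff
\begin{equation}\label{eq:push}
r\in R_{i+1}\setminus R_i\quad\text{and}\quad\pre(\up{r})\cap R_i=\emptyset .
\end{equation}

\begin{definition}[Propagation]\label{def:prop}
A run uses \emph{full propagation} if in each round, until a \rn{Conflict} step has occurred in that round,
\begin{enumerate}
\item every \rn{Induction} step is a push, and
\item \rn{Candidate} and \rn{Unfold} are applied only when no push is enabled.
\end{enumerate}
It uses \emph{ordinary propagation} if the same holds with the second condition restricted to pushes in which $r$ is minimal in $\Sigma\setminus R_i$.
\end{definition}

A push into frame $i+1$ changes no other frame. Both conditions can thus be met by one sweep through $i=1,\ldots,N-1$ at the start of each round. Ordinary propagation is this sweep in an implementation that deletes subsumed states. Full propagation is the same sweep without the deletions. Neither constrains the lemma chosen by \rn{Conflict}, or anything after the first \rn{Conflict} of a round.

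\begin{definition}[Choice of obligations]
A run has \emph{minimal obligations} if \rn{Candidate} always selects from $\min U_0$ and \rn{Decide} from $\min\pre(\up{a})$. It has \emph{cached obligations} if the following holds. \rn{Candidate} selects a state that it has selected before, whenever such a state satisfies its premise. \rn{Decide} selects a state that it has selected before for the same $a$, whenever such a state satisfies its premise.
\end{definition}

With cached obligations, a solver is consulted only when the cache fails, and its answer may be arbitrary.

\subsection{Soundness}

The results of this subsection are essentially those of \cite{KMNP}, extended to the store. Routine proofs are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:inv}
Every configuration of an execution satisfies $R_0=\dn{I}$ and
\begin{align}
&I\subseteq R_i &&(0\le i\le N),\tag{I1}\label{I1}\\
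&\post(R_i)\subseteq R_{i+1} &&(0\le i<N),\tag{I2}\label{I2}\\
&R_i\subseteq R_{i+1} &&(0\le i<N),\tag{I3}\label{I3}\\
&R_i\subseteq P &&(0\le i<N),\tag{I4}\label{I4}\\
&S\cap R_1=\emptyset\ \text{ and }\ \Sigma\setminus R_i=\up{(S\setminus R_i)} &&(1\le i\le N),\tag{I5}\label{I5}\\
&Q=\{\ob{a_j}{N-j}\mid 0\le j<k\},\quad a_j\in R_{N-j}\cap U_j &&(\text{some }k\le N+1).\tag{I6}\label{I6}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:depth}
In every configuration, $R_{N-1-j}\cap U_j=\emptyset$ for $0\le j<N$. If $\ob{a}{i}\in Q$, then $a\in U_{N-i}\setminus U_{N-i-1}$, and $a\notin R_{i-1}$ if $i>0$.
\end{lemma}

We call $N-i$ the \emph{depth} of the obligation $a$. By the lemma, it depends only on the state $a$ and is at most $L$. In a given round, a state can therefore be an obligation at only one level. Since a refutation removes it from the frame at that level, \emph{each state is refuted at most once per round}.

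\begin{theorem}[Soundness]\label{thm:sound}
If an execution ends in \valid, the instance is safe. If it ends in \invalid, the instance is unsafe.
\end{theorem}

\begin{proof}
If $R_i=R_{i+1}$, then $R_i$ is a covering set by \eqref{I1}, \eqref{I2} and \eqref{I4}. If $\ob{a}{0}\in Q$, then $a\in\dn{I}\cap U_*$ by \eqref{I6}, so the upward-closed set $U_*$ meets $I$.\qed
\end{proof}

\subsection{Termination}

The first lemma says that our strategies never get stuck and that a run can diverge only by unfolding forever.

\begin{lemma}[Progress]\label{lem:progress}
Every round is finite. An execution that has not reached \valid{} or \invalid{} has a next step that respects the priority of \rn{Valid}, full propagation, and either choice of obligations, and that uses \rn{Induction} only as a push.
\end{lemma}

\begin{lemma}\label{lem:pigeon}
If \rn{Valid} is not enabled, then $N\le|S\cap R_N|+1$. Consequently, a run with ordinary or full propagation is finite if it has only finitely many busy rounds.
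\end{lemma}

\begin{proof}
For $1\le i<N$, pick $x\in R_{i+1}\setminus R_i$. By \eqref{I5}, some $s\in S\setminus R_i$ satisfies $s\preceq x$, and then $s\in R_{i+1}\setminus R_i$. These $N-1$ states are distinct and lie in $R_N$. For the second claim, quiet rounds do not change $S$. So $|S|$ is bounded, hence so is $N$, and Lemma~\ref{lem:progress} applies.\qed
\end{proof}

\begin{lemma}\label{lem:finite}
Minimal obligations belong to $D$. A run with cached obligations has only finitely many distinct obligations.
\end{lemma}

\begin{proof}
A minimal obligation of depth $0$ is in $D_0$. One of depth $j+1$ lies in $\min\pre(\up{a})$ for an obligation $a$ of depth $j$, and lies outside $U_j$ by Lemma~\ref{lem:depth}. By induction it is in $D_{j+1}$.

For cached obligations, fix $a$ and list the distinct states $b_1,b_2,\ldots$ that \rn{Decide} selects for $a$, in order of first selection. Suppose that $b_j\preceq b_k$ with $j<k$. When $b_k$ was first selected it lay in $R_{i-1}$, and hence so did $b_j$. Also $b_j\in\pre(\up{a})\setminus\up{a}$, because $b_j$ had been selected for $a$ before. Thus $b_j$ satisfied the premise, and the new state $b_k$ could not have been selected. As $\preceq$ is a wqo, the list is finite. The same argument applies to \rn{Candidate}. By induction there are finitely many obligations of each depth, and the depth is at most $L$.\qed
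\end{proof}

The next lemma is the reason for keeping refuted obligations.

\begin{lemma}\label{lem:fresh}
Under full propagation, the first \rn{Conflict} step of a round refutes a state that is not yet in the store.
\end{lemma}

\begin{proof}
Let the step act on $\ob{a}{i}$. Only \rn{Conflict} removes elements from the queue. So the round has consisted of pushes, then one \rn{Candidate} step, then \rn{Decide} steps, and neither the frames nor the store have changed since the \rn{Candidate} step.

We have $a\in R_i$ by \eqref{I6} and $a\notin R_{i-1}$ by Lemma~\ref{lem:depth}. Hence $\up{a}\cap R_{i-1}=\emptyset$, and the premise of \rn{Conflict} gives $\pre(\up{a})\cap R_{i-1}=\emptyset$. If $a$ were in $S$, then $i\ge2$ by \eqref{I5}. By \eqref{eq:push}, a push of $a$ into frame $i$ would have been enabled when \rn{Candidate} was applied, contrary to Definition~\ref{def:prop}.\qed
\end{proof}

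\begin{theorem}[Termination on all WSTS]\label{thm:main}
On any instance, a run with full propagation and finitely many distinct obligations is finite. It ends in \valid{} if the instance is safe and in \invalid{} otherwise. In particular, this holds for every run with full propagation and minimal or cached obligations, whatever lemmas are chosen.
\end{theorem}

\begin{proof}
Refuted states stay in the store. By Lemma~\ref{lem:fresh}, the first states refuted in different busy rounds are therefore distinct, so there are finitely many busy rounds. The run is finite by Lemma~\ref{lem:pigeon}, and its answer is correct by Theorem~\ref{thm:sound}. The last claim follows from Lemma~\ref{lem:finite}.\qed
\end{proof}

The proof shows that it is enough to keep one obligation per round, namely the first one refuted.

On downward-finite systems, propagation makes every restriction on obligations unnecessary. Since infinitely many lemmas may then occur, we cannot count them. We look at the limit of the frames instead, as in \cite{LTPDR}, and show that a basis of its complement is eventually stored.

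\begin{theorem}[Termination with arbitrary obligations]\label{thm:df}
On a downward-finite WSTS, every run with ordinary propagation is finite.
\end{theorem}

\begin{proof}
Suppose that the run is infinite, so that $N$ is unbounded. Let $B$ be the set of states $x$ such that, for every $i\ge1$, some configuration has $N\ge i$ and $x\notin R_i$. This set is upward-closed. It contains $U_0$ by \eqref{I4} and is closed under $\pre$ by \eqref{I2}.

Let $C=\min B$. The set $X=\dn{C}\setminus C$ is finite and disjoint from $B$. By the definition of $B$ and \eqref{I3}, there is an $i_0\ge1$ such that $X\subseteq R_i$ in every configuration and for all $i_0\le i\le N$. As $C$ is finite and frames only shrink, $C\cap R_{i_0}=\emptyset$ from some time on.

Consider a round that begins after this time, at the moment when it first applies \rn{Candidate} or \rn{Unfold}. Let $i\ge i_0$ be largest with $C\cap R_i=\emptyset$, so that $B\cap R_i=\emptyset$. Suppose that $i<N$, and pick $c\in C\cap R_{i+1}$. All states strictly below $c$ lie in $X\subseteq R_i$. Hence $c$ is minimal in $\Sigma\setminus R_i$, and $c\in S$ by \eqref{I5}. Since $\pre(\up{c})\subseteq B$, a push of $c$ is enabled. This contradicts ordinary propagation.

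Thus $i=N$ and $R_N\subseteq P$, so the step is \rn{Unfold} and the round is quiet. There are only finitely many busy rounds, which contradicts Lemma~\ref{lem:pigeon}.\qed
\end{proof}

We can now say exactly which combinations of the hypotheses suffice.

\begin{theorem}[Two out of three]\label{thm:two}
Consider the following conditions on a run:
\begin{itemize}
\item[\textnormal{(D)}] the WSTS is downward-finite;
\item[\textnormal{(F)}] the run has finitely many distinct obligations;
\item[\textnormal{(P)}] the run uses full propagation.
\end{itemize}
Any two of them imply that the run is finite, and none of them does so alone. Moreover, every wqo that is not downward-finite carries an instance with an infinite run that has minimal obligations and uses ordinary propagation.
\end{theorem}

\begin{proof}
The pairs (F), (P) and (D), (P) are covered by Theorems~\ref{thm:main} and~\ref{thm:df}. The pair (D), (F) is the argument of \cite{KMNP}: every stored state lies below an obligation, so $|S|$ is bounded, and Lemmas~\ref{lem:progress} and~\ref{lem:pigeon} apply.

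\emph{Condition} (D) \emph{alone.} Let $\Sigma=\NN^2$, $I=\{(0,0)\}$, $U_0=\up{(0,1)}$, and $(x,y)\to(x+1,y)$. In round $N\ge1$, select the candidate $(N+1,1)$ and refute it with the lemma $(N+1,0)$. Then select $(0,1)$, refute it with itself as the lemma, and unfold. The frames are $R_i=\{(x,0)\mid x\le i\}$, and \rn{Valid} is never enabled.

\emph{Condition} (F) \emph{alone, and the last claim.} We extend the example of \cite{KMNP}. If $\dn{x}$ is infinite, it contains a strictly increasing sequence $c_0\prec c_1\prec\cdots$. Let $I=\{c_0\}$ and $U_0=\up{x}$, and let $y\to c_{k+1}$ whenever $y\succeq c_k$. Then $\pre(\up{x})=\emptyset$ and $\pre(\up{c_{k+1}})=\up{c_k}$. In round $N\ge1$, select $x$, refute it with the lemma $c_{N+1}$, and unfold. The frames $R_i=\Sigma\setminus\up{c_{i+1}}$, $i\ge1$, are distinct. The only minimal element $c_{i+1}$ of $\Sigma\setminus R_i$ has the predecessor $c_i\in R_i$ and cannot be pushed. So this infinite run uses ordinary propagation.

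\emph{Condition} (P) \emph{alone.} Appendix~\ref{app:example} gives an infinite run with full propagation.\qed
\end{proof}

\subsection{Complexity}

For quantitative bounds we use \rn{Induction} only for pushes, so that it adds no new lemmas. The lemmas chosen by \rn{Conflict} remain arbitrary. Write $\tau(m)=\binom{m+1}{2}=1+\cdots+m$.

\begin{theorem}[Upper bounds]\label{thm:upper}
Consider a run with full propagation in which every \rn{Induction} step is a push. Suppose that it has at most $m$ distinct obligations; for minimal obligations one may take $m=|D|$.
\begin{enumerate}
\item The run has at most $\tau(m)$ \rn{Conflict} steps, at most $\tau(m)+2$ frames, and $O(m^4)$ steps in total.
\item If \rn{Conflict} chooses $b=a$ whenever $a$ is already stored, then the run has at most $2m+2$ frames and $O(m^2)$ steps.
\end{enumerate}
\end{theorem}

\begin{proof}
The run is finite by Theorem~\ref{thm:main}. Let $N_1<\cdots<N_T$ be its busy rounds, with $N_T=0$ if there are none. Let $m_t$ be the number of distinct states refuted up to the end of round $N_t$. By Lemma~\ref{lem:fresh}, $1\le m_1<\cdots<m_T\le m$. Round $N_t$ has at most $m_t$ \rn{Conflict} steps, so the first $t$ busy rounds have at most $\tau(m_t)$ together. The store consists of the refuted states and at most one lemma per \rn{Conflict} step.

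If $T>0$, then just before the first \rn{Conflict} of round $N_T$ we have
\[
|S|\le(m-1)+\tau(m-1)=\tau(m)-1,
\]
and \rn{Valid} is not enabled. By Lemma~\ref{lem:pigeon}, $N_T\le\tau(m)$.

Let $N$ be the last round. If the run ends in \invalid, the final queue holds $N+1$ obligations of different depths, so $N<m$. If $N\le N_T+1$, then $N\le\tau(m)+1$. It remains to treat a run that ends in \valid{} with $N\ge N_T+2$.

Let $R_i$ be the covering set found, and let $C=S\setminus R_i$ in the last configuration. By \eqref{I5}, $\up{C}=\Sigma\setminus R_i$, so $\up{C}$ contains $U_*$ and is closed under $\pre$. Let $R'_1,\ldots,R'_{N-1}$ be the frames when round $N-1$ applies \rn{Unfold}. Rounds $N-1$ and $N$ are quiet, so the store already has its final value, and no push is enabled at that moment. We have $C\cap R'_1=\emptyset$ by \eqref{I5}. If $C\cap R'_k=\emptyset$ and $k<N-1$, then $\pre(\up{c})\cap R'_k=\emptyset$ for all $c\in C$. Since no push is enabled, \eqref{eq:push} gives $C\cap R'_{k+1}=\emptyset$. By induction, $R'_{N-1}$ is disjoint from $\up{C}\supseteq U_*$ and so contains no obligation. Hence $S\cap R'_{N-1}$ consists of at most $\tau(m)$ lemmas, and Lemma~\ref{lem:pigeon} gives $N-1\le\tau(m)+1$.

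To count steps, note that each \rn{Conflict} step and each push removes a state $b$ of the final store from a frame that contained it. There are thus at most $|S|\cdot N$ such steps. The \rn{Candidate} and \rn{Decide} steps exceed the \rn{Conflict} steps in number by at most $N+1$. In part~1, both $|S|$ and $N$ are $O(m^2)$. In part~2, each obligation contributes at most two stored states. So $|S|\le2m$, and Lemma~\ref{lem:pigeon}, applied at the last \rn{Unfold}, gives $N\le2m+2$.\qed
\end{proof}

The bounds on frames and conflicts in part~1 cannot be lowered even by one, and the bounds in part~2 are optimal up to constant factors. The lower bounds hold for all executions, whether or not they follow our strategy. We do not claim that the $O(m^4)$ bound is tight.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $m\ge1$ there is a safe instance with $|D|=m$ such that the following hold for every execution that ends in \valid.
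\begin{enumerate}
\item It has at least $m$ frames and at least $\binom{m}{2}$ steps.
\item If \rn{Conflict} always chooses a minimal element of $\Gen_{i-1}(a)$, that is, a strongest lemma, then it has at least $\tau(m)$ \rn{Conflict} steps and at least $\tau(m)+2$ frames.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma=\NN\cup\{e_0,\ldots,e_{m-1}\}$, where $\NN$ has its usual order and the $e_j$ are pairwise incomparable and above all numbers. Let $I=\{0\}$ and $U_0=\{e_0\}$, with transitions
\[
n\to n+1\quad(n\in\NN),\qquad e_{j+1}\to e_j\quad(0\le j<m-1),\qquad e_0\to e_0 .
\]
This is a WSTS with $D_j=\{e_j\}$ for $j<m$ and $U_*=D$. Its only covering set is $\NN$. All obligations are among the $e_j$, the depth of $e_j$ is $j$, and no obligation has level $0$.

Every frame is either a finite initial segment of $\NN$, which we call \emph{small}, or contains $\NN$, which we call \emph{large}. A small frame stays small, and the frames below it are small. When \rn{Valid} is applied, some frame equals $\NN$, so every $e_j$ is stored by \eqref{I5}. Since $e_j$ is maximal, it can enter the store only by being refuted. Thus every $e_j$ occurs as an obligation.

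For part~1, consider a moment when $e_{m-1}$ is an obligation. Its level is $i=N-m+1\ge1$, so $N\ge m$. The frames $R_i,\ldots,R_N$ contain $e_{m-1}$ and have therefore always been large. By Lemma~\ref{lem:depth}, $e_j$ has been removed from the $m-1-j$ frames $R_i,\ldots,R_{N-1-j}$, necessarily by steps with $b=e_j$. Such a step removes $e_j$ from only one frame, because $e_j$ is already absent from the frame below. This holds by Lemma~\ref{lem:depth} for \rn{Conflict} and by the premise for \rn{Induction}. Summing over $j$ gives $\binom{m}{2}$ steps.

For part~2, suppose that $\min Q=\ob{e_j}{i}$ and that $R_{i-1}=\{0,\ldots,n\}$ is small. Then \rn{Decide} is not enabled, and $n+2\in\Gen_{i-1}(e_j)$. So a strongest lemma is a number, and \rn{Conflict} makes $R_i$ small.

Let $e_j$ first become an obligation in round $N_j$, at level $i=N_j-j$. At that moment $e_j\notin S$, but $e_j\notin R_{i-1}$ by Lemma~\ref{lem:depth}. Hence $R_{i-1}$ is small, by \eqref{I5} or because $i=1$. While $e_j$ is absent only from small frames, \rn{Valid} is not enabled. By the previous paragraph, the next $j+1$ steps are therefore refutations of $e_j,\ldots,e_0$ with numbers as lemmas. Afterwards $R_0,\ldots,R_{N_j}$ are all small.

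The state $e_{j+1}$ first becomes an obligation later, and the frame at its level is large. Hence $N_{j+1}-(j+1)\ge N_j+1$. With $N_0\ge1$ this gives $N_{m-1}\ge\tau(m)$. Finally, \rn{Valid} needs two large frames, so $N\ge\tau(m)+2$. The forced refutations number $1+\cdots+m=\tau(m)$.\qed
\end{proof}

For $m=1$ this instance is the counterexample of \cite{KMNP}, which full propagation thus solves with three frames.

With minimal obligations, the wqo serves only to make backward search converge. The following statement covers every case in which a guarantee for all generalizations is possible.

\begin{corollary}\label{cor:nowqo}
Replace the wqo in the definition of an instance by any partial order in which $U_0$ and all sets $\pre(\up{x})$ are upward closures of finite sets. Consider the runs with minimal obligations and full propagation in which every \rn{Induction} step is a push. All these runs are finite iff backward search terminates, that is, iff some $U_j$ meets $I$ or equals $U_{j+1}$.
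\end{corollary}

\begin{proof}
Each $D_j$ is still finite, and the obligations of round $N$ lie in $D_0\cup\cdots\cup D_N$. So each round has finitely many \rn{Conflict} steps, and hence finitely many steps. This replaces the only use of the wqo in Lemmas~\ref{lem:inv}--\ref{lem:pigeon} and~\ref{lem:fresh}. If $U_j$ meets $I$, then $N\le j$ by Lemma~\ref{lem:depth} and \eqref{I1}. If $U_j=U_{j+1}$, then $D$ is finite and the proof of Theorem~\ref{thm:main} applies.

Conversely, take a run that always chooses $b=a$, so that $S\subseteq U_*$. If it ends in \invalid, some $U_j$ meets $I$. If it ends in \valid{} with covering set $R_i$, then $U_*\subseteq\Sigma\setminus R_i\subseteq\up{S}$. The finite set $S$ lies in some $U_j$, so $U_*=U_j$.\qed
\end{proof}

\section{Consequences for Petri Nets}

Petri nets are downward-finite, so termination with minimal obligations was already known for them. Keeping obligations nevertheless changes the complexity on individual instances.

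We view a net with $d$ places as a WSTS on $\NN^d$ with the componentwise order. A transition is a pair $(g,\delta)\in\NN^d\times\mathbb{Z}^d$ with $g+\delta\ge0$, and it takes any $x\ge g$ to $x+\delta$. The set $\pre(\up{a})$ is the union, over all transitions, of the sets $\up{\max(a-\delta,g)}$ \cite{KMNP}. Minimal obligations and the test \eqref{eq:push} therefore need no solver.

\begin{proposition}
For every $K\ge2$ there is a safe instance with three places, one transition, and $|D|=2$, on which some run with minimal obligations and ordinary propagation has at least $K$ frames. On the same instance, every run with minimal obligations that is as in Theorem~\ref{thm:upper} has at most five frames.
\end{proposition}

\begin{proof}
Let $I=\{(0,0,1)\}$, $g=(0,0,1)$, $\delta=(1,0,0)$, and $U_0=\up{\{a_1,a_2\}}$ with $a_1=(K,1,0)$ and $a_2=(0,1,1)$. We have $\pre(\up{a_1})=\up{(K-1,1,1)}\subseteq\up{a_2}$ and $\pre(\up{a_2})=\up{a_2}$. So the instance is safe and $D=\{a_1,a_2\}$. Theorem~\ref{thm:upper} gives the bound $\tau(2)+2=5$.

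For the long run, refute $a_2$ with itself as the lemma in round $1$, and push it at the start of each later round. In each round $N$ with $1\le N<K$, then refute $a_1$ with the lemma $(N+1,0,0)$ and unfold. This is admissible because $\pre(\up{(N+1,0,0)})=\up{(N,0,1)}$ is disjoint from $R_{N-1}$. The frames
\[
R_i=\Sigma\setminus\up{\{a_2,(i+1,0,0)\}}\qquad(1\le i<K)
\]
are distinct. The state $(i+1,0,0)$ cannot be pushed, since $(i,0,1)\in R_i$, and $a_1$ is not minimal in $\Sigma\setminus R_i$. So the run uses ordinary propagation and reaches round $K$.\qed
\end{proof}

When $K$ is written in binary, the gap is exponential in the size of the input.

Theorem~\ref{thm:upper} also transfers any bound on $|D|$ to IC3. For example, consider a vector addition system, that is, a net with $g=\max(-\delta,0)$ for all transitions, together with a single target marking. Let $n\ge2$ be their total size in unary. Schmitz and Sch\"utze \cite{SS} prove that backward search converges after $L\le n^{2^{O(d)}}$ iterations. The entries of the states in $D_j$ are at most $(j+1)n$, so $|D|\le((L+1)n+1)^d$. Hence the runs of Theorem~\ref{thm:upper} with minimal obligations have $n^{2^{O(d)}}$ steps. The same estimate bounds $|\dn{D}|$, so this worst-case figure also follows from the counting argument of \cite{KMNP}. What the kept obligations add is a bound that is polynomial in $|D|$ on every instance.

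\begin{thebibliography}{15}

\bibitem{ACJT}
P.~A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K. Tsay.
General decidability theorems for infinite-state systems.
In \emph{LICS 1996}, pages 313--321.

\bibitem{ADH}
N.~Amat, S.~Dal Zilio, and T.~Hujsa.
Property directed reachability for generalized Petri nets.
In \emph{TACAS 2022}. arXiv:2208.03043.

\bibitem{Bradley}
A.~R. Bradley.
SAT-based model checking without unrolling.
In \emph{VMCAI 2011}, pages 70--87.

\bibitem{EMB}
N.~E\'en, A.~Mishchenko, and R.~Brayton.
Efficient implementation of property directed reachability.
In \emph{FMCAD 2011}, pages 125--134.

\bibitem{FSSW}
Y.~M.~Y. Feldman, M.~Sagiv, S.~Shoham, and J.~R. Wilcox.
Property-directed reachability as abstract interpretation in the monotone theory.
\emph{Proc. ACM Program. Lang.}, 6(POPL), Article 15, 2022.

\bibitem{FS}
A.~Finkel and P.~Schnoebelen.
Well-structured transition systems everywhere!
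\emph{Theor. Comput. Sci.}, 256(1--2):63--92, 2001.

\bibitem{FL}
C.~Flanagan and K.~R.~M. Leino.
Houdini, an annotation assistant for ESC/Java.
In \emph{FME 2001}, pages 500--517.

\bibitem{Goldberg}
E.~Goldberg.
Improving convergence rate of IC3.
arXiv:1809.00503, 2018.

\bibitem{HB}
K.~Hoder and N.~Bj{\o}rner.
Generalized property directed reachability.
In \emph{SAT 2012}, pages 157--171.

\bibitem{IG}
A.~Ivrii and A.~Gurfinkel.
Pushing to the top.
In \emph{FMCAD 2015}.

\bibitem{KMNP}
J.~Kloos, R.~Majumdar, F.~Niksic, and R.~Piskac.
Incremental, inductive coverability.
In \emph{CAV 2013}. arXiv:1301.7321.

\bibitem{Adjoint}
M.~Kori, F.~Ascari, F.~Bonchi, R.~Bruni, R.~Gori, and I.~Hasuo.
Exploiting adjoints in property directed reachability analysis.
In \emph{CAV 2023}. arXiv:2307.02817.

\bibitem{LTPDR}
M.~Kori, N.~Urabe, S.~Katsumata, K.~Suenaga, and I.~Hasuo.
The lattice-theoretic essence of property directed reachability analysis.
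In \emph{CAV 2022}. arXiv:2203.14261.

\bibitem{SS}
S.~Schmitz and L.~Sch\"utze.
On the length of strongly monotone descending chains over $\NN^d$.
In \emph{ICALP 2024}. arXiv:2310.02847.

\bibitem{Suda}
M.~Suda.
Triggered clause pushing for IC3.
arXiv:1307.4966, 2013.

\end{thebibliography}

\appendix

\section{Proofs of the Invariants and of Progress}\label{app:proofs}

\begin{proof}[of Lemma~\ref{lem:inv}]
The invariants hold after \rn{Initialize}. \rn{Unfold} is applied with an empty queue and appends $\Sigma$, and its premise supplies the new case of \eqref{I4}. The store is empty throughout round $0$, so \eqref{I5} holds when $R_1$ is created.

\rn{Candidate} and \rn{Decide} affect only \eqref{I6}. The former selects a state of $R_N\cap U_0$. The latter selects a state of $R_{i-1}$ that lies in $\pre(\up{a})\subseteq\pre(U_{N-i})\subseteq U_{N-i+1}$.

\rn{Conflict} and \rn{Induction} both replace $\vR$ by $\vR'=\vR\ominus_h b$, where $h\ge1$ and
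\[
\up{b}\cap I=\emptyset,\qquad(\pre(\up{b})\cap R_{h-1})\setminus\up{b}=\emptyset .
\]
The first condition gives $\up{b}\cap R_0=\emptyset$, so $R'_k=R_k\setminus\up{b}$ for all $0\le k\le h$. Now \eqref{I1}, \eqref{I3} and \eqref{I4} are immediate. For \eqref{I2} with $k<h$, a state of $R'_k\subseteq R_{h-1}\setminus\up{b}$ has no successor in $\up{b}$, so its successors lie in $R'_{k+1}$. For $k\ge h$, the frame $R_{k+1}$ is unchanged. Invariant \eqref{I5} is preserved because $b$ is stored and all newly stored states lie in $\up{b}$. Invariant \eqref{I6} is preserved because any remaining obligations have levels above $h$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:depth}]
The case $j=0$ is \eqref{I4}. Suppose that the claim holds for $j$ and that $j+1<N$. By \eqref{I2} and \eqref{I3}, a state of $R_{N-2-j}$ and all its successors lie in $R_{N-1-j}$, hence outside $U_j$. So that state is not in $U_{j+1}$.

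Let $\ob{a}{i}\in Q$ and $j=N-i$. By \eqref{I6}, $a\in R_i\cap U_j$. If $i>0$, the claim for $j$ gives $a\notin R_{i-1}$. If $j>0$, the claim for $j-1$ gives $a\notin U_{j-1}$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:progress}]
\rn{Conflict} removes $a$ from $R_i$, which contained it by \eqref{I6}, and \rn{Induction} removes $b$ from $R_{i+1}$. A round has finitely many frames, and each can shrink only finitely often. Between two such steps there are at most $N+1$ \rn{Candidate} and \rn{Decide} steps. So every round is finite.

For the second claim, apply \rn{Initialize} or \rn{Valid} if possible. Otherwise, suppose first that $Q=\emptyset$. Apply a push if one is enabled, and failing that apply \rn{Unfold} if $R_N\subseteq P$. In the remaining case, the downward-closed set $R_N$ meets $U_0$ and hence $\min U_0$, so \rn{Candidate} is enabled with a minimal obligation.

Now let $\min Q=\ob{a}{i}$. If $i=0$, apply \rn{Model}. If $i>0$, then $\up{a}$ is disjoint from $R_{i-1}\supseteq I$ by Lemma~\ref{lem:depth}. If $R_{i-1}$ meets $\pre(\up{a})$, it meets $\min\pre(\up{a})$, and \rn{Decide} is enabled with a minimal obligation. If it does not, then $a\in\Gen_{i-1}(a)$ and \rn{Conflict} is enabled. Caching only expresses a preference among the enabled choices, so it can always be respected.\qed
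\end{proof}

\section{An Infinite Run with Full Propagation}\label{app:example}

This appendix completes the proof of Theorem~\ref{thm:two}. Let $X$ be the chain $0<1<\cdots<\omega<\top$, and let $\Sigma=X\times\NN$ with the product order, which is a wqo. Let $I=\{(0,0)\}$ and $U_0=\up{(\top,0)}$, with transitions
\[
(x,z)\to(z,z+1)\quad\text{if }x\in\NN,\qquad\quad (x,z)\to(\top,z+1)\quad\text{if }x\ge\omega .
\]
The successor map is monotone, so this is a WSTS. For $n\in\NN$,
\begin{align*}
\pre(\up{(0,n+1)})&=\up{(0,n)},\\
\pre(\up{(n,0)})&=\up{(0,n)}\cup\up{(\omega,0)},\\
\pre(\up{(\top,n)})&=\up{(\omega,\max(n-1,0))}.
\end{align*}

\noindent\emph{The run.}
Round $0$ just unfolds. We describe rounds $2t+1$ and $2t+2$ for $t\ge0$, writing $k=3t+1$. At the start of round $2t+1$, all states of $R_{2t}$ have $z<k$; this is true for $t=0$. The round selects and immediately refutes three candidates, in this order:
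\[
\begin{array}{c|ccc}
\text{obligation}\ &\ (\top,k+3)\ &\ (\top,k+2)\ &\ (\top,k+1)\\\hline
\text{lemma}&(0,k+3)&(0,k+2)&(k,0)
\end{array}
\]
For $t=0$ we use $(\top,0)$ as the third obligation instead, so that it is stored from then on.

Each obligation lies in the top frame when it is selected, and no predecessor of its upward closure lies in $R_{2t}$. Each lemma $b$ lies below its obligation and is not below $(0,0)$. Every state of $\pre(\up{b})$ has $z\ge k$ or lies in $\up{b}$. So all three refutations are legal, and they yield
\[
R_{2t+1}=\{(x,z)\mid x<k,\ z<k+2\}\subseteq P .
\]
We unfold. In round $2t+2$ we push $(0,k+3)$ and $(\top,0)$, whose upward closures have no predecessors in $R_{2t+1}$. This yields
\[
R_{2t+2}=\{(x,z)\mid x\le\omega,\ z<k+3\}\subseteq P .
\]
We unfold again. All states of $R_{2t+2}$ have $z<k+3=3(t+1)+1$, so the construction continues.

\smallskip\noindent\emph{The run uses full propagation.}
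The states $(0,z)$ in $R_{2t+1}$ are those with $z\le k+1$, and those in $R_{2t+2}$ are those with $z\le k+2$. Later steps do not change this. These sets increase strictly from frame to frame, so \rn{Valid} is never enabled.

The lemmas $(0,k+2)$ and $(k,0)$ can never be pushed into frame $2t+2$, because $(0,k+1)$ and $(0,k)$ remain in $R_{2t+1}$. Likewise, $(0,k+3)$ can never be pushed into frame $2t+3$, because $(0,k+2)$ remains in $R_{2t+2}$. The only other states stored by the end of round $2t+2$ have the form $(\top,n)$ with $n\le k+3$. At that time they lie in no frame, so no push is enabled when the round unfolds. At the start of round $2t+3$, none of them can be pushed into the new frame, since $(\omega,\max(n-1,0))\in R_{2t+2}$. Thus no push is enabled at the first \rn{Candidate} step of an odd round or at the \rn{Unfold} step of an even round, as Definition~\ref{def:prop} requires.

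\smallskip
The only covering set of this instance is $\NN\times\NN$. Its complement is $\up{(\omega,0)}$, and the run never stores $(\omega,0)$. So the divergence would persist even if \rn{Valid} searched all subsets of the store for a covering set. Some condition on the choice of obligations, such as caching, is needed in Theorem~\ref{thm:main}.

\end{document}
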